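\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\vt}{\vartheta}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fd}{\mathfrak d}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cK}{\mathcal K}

\title{Kinetic limit for lattice fermions with a weak local dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider fermions hopping between nearest neighbors of $\Z^d$, $d\ge1$, whose dynamics is perturbed by an arbitrary translation invariant, finite range Lindblad generator of strength $\eps$. The perturbation need not be quadratic, so the equations for correlations do not close. We prove that on the space-time scale $\eps^{-1}$, for arbitrarily long macroscopic times, the state is locally quasi-free and the Wigner function converges to the unique solution of a nonlinear Boltzmann equation. This establishes, for this model, the hypothesis of a time dependent generalized Gibbs ensemble. The initial states only have to obey a law of large numbers for quadratic observables. We also show that every translation invariant stationary state of the free dynamics is a mixture of quasi-free states, with no clustering assumption. One step of the argument is an operator valued counterpart of a high frequency estimate used in \cite{KO} for a harmonic chain with noise.
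\end{abstract}

\section{Introduction}

When an integrable system is weakly coupled to an environment, its conserved quantities start to drift. The standard description of this drift is the hypothesis of a \emph{time dependent generalized Gibbs ensemble} \cite{LLR}. It says that between two dissipative events the integrable dynamics restores a generalized Gibbs state, so that the conserved quantities obey a closed nonlinear equation. The hypothesis underlies the theory of atom losses in one dimensional gases \cite{BDD,Ros} and of quantum reaction-diffusion systems in the reaction limited regime \cite{PCGL,GLP}. It has been tested numerically, see e.g.\ \cite{LADC}. We know of no proof for an infinite system in which the equations for the two point function do not close by themselves.

The basic example is that of free lattice fermions, with dispersion relation $h(k)=-2\sum_i\cos k_i$, perturbed by $\eps\cL$, where $\cL$ is a local Lindblad generator. The generalized Gibbs states are then the quasi-free states $\om_n$, labelled by the momentum distribution $n(k)$. On the space-time scale $\eps^{-1}$ the hypothesis predicts the kinetic equation
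\begin{equation}\label{intro}
\partial_tn+\nabla h(k)\cdot\nabla_yn=Q(n),\qquad\text{where}\quad \int_{\T^d}Q(n)(k)e^{ik\cdot j}dk=\om_n\big(\cL(a_0^*a_j)\big).
\end{equation}
For instance, the loss of neighboring pairs in $d=1$, with jump operators $a_xa_{x+1}$, gives
\begin{equation}\label{loss}
Q(n)(k)=-2n(k)\int_\T\big(1-\cos(k-k')\big)n(k')\,dk'.
\end{equation}

Our aim is to derive \eqref{intro}, together with the local Gibbs property, from the microscopic dynamics, see Theorem \ref{main}. The result holds in every dimension, for every local $\cL$ and on every bounded interval of macroscopic time. The initial states need not be quasi-free, or close to equilibrium, or have decaying correlations. Nearest neighbor hopping also conserves a family of staggered pair amplitudes. We include them in the limit equation, which reduces to \eqref{intro} when they vanish initially.

A related kinetic limit was obtained by Komorowski and Olla \cite{KO}. A weak noise with independent increments in time is treated there, by the Duhamel formula, as a perturbation of an explicitly solvable dynamics. An $L^2$ bound shows that high spatial frequencies of the Wigner function do not contribute to the collision term \cite[Section 5.5]{KO}, and uniqueness for the kinetic equation identifies the limit. In \cite{KO}, as in \cite{BOS}, the averaged Wigner function satisfies a closed equation. Here it does not. We therefore prove an analogous high frequency estimate for the Wigner function \emph{before} averaging, that is, to an operator valued function (Lemma \ref{high}). It remains to express local observables through quadratic ones. For this we classify the stationary states of the free dynamics (Theorem \ref{stat}). The mechanism is specific to fermions: distant copies of an odd observable anticommute, and this forces the velocities in any correlation function to occur in pairs.

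As for earlier rigorous work, convergence of the free dynamics to a quasi-free state goes back to Lanford and Robinson \cite{LR}, see \cite{GKFGE,MS} for quantitative versions. These results assume clustering of the initial state. They do not apply at times of order $\eps^{-1}$, where no clustering estimate uniform in $\eps$ is available. Theorem \ref{stat} plays the role of the ergodicity assumption made in \cite{NY} for the quantum Euler equations, and it is similar in spirit to the Foia\c s--Stratila theorem \cite{FS}. The classical counterpart of our result is the derivation of reaction-diffusion equations under fast stirring \cite{DFL}. The splitting into a one block and a two block estimate is taken from \cite{GPV}. Lemma \ref{high} is a velocity averaging lemma \cite{GLPS}, proved by a commutator argument akin to that of \cite{JLT}. The use of statistical solutions follows \cite{Sp}.

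We obtain no rate of convergence, and we do not treat interacting integrable systems. Through the Jordan--Wigner transformation the result covers the XX spin chain with jump operators that preserve parity, such as two body losses. It does not cover single spin flips, which are not local in the fermionic variables.

Section \ref{sec2} describes the model and states the results. Section \ref{sec3} concerns the free dynamics and contains the proof of Theorem \ref{stat}. In Section \ref{sec4} we estimate the Wigner function of the perturbed dynamics, and in Section \ref{sec5} we identify its limit. The facts about the kinetic equation are proved in Appendix \ref{appA}.

\section{Preliminaries and main results}\label{sec2}

\subsection{Notation}

Let $\T^d=(\R/2\pi\Z)^d$, with the Haar probability measure $dk$, and let $\hat f(k)=\sum_xf(x)e^{-ik\cdot x}$. Sums over $e$ run over the $2d$ unit vectors of $\Z^d$. We set
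\[
\fs_x=(-1)^{x_1+\dots+x_d},\qquad k^\dagger=(\pi-k_1,\dots,\pi-k_d),\qquad v(k)=\nabla h(k)=(2\sin k_1,\dots,2\sin k_d).
\]
Let $\mathfrak A$ be the $C^*$-algebra generated by $a_x$, $x\in\Z^d$, with $\{a_x,a_{x'}\}=0$ and $\{a_x,a^*_{x'}\}=\delta_{xx'}$. An element is \emph{local} if it is a polynomial in the $a_x,a_x^*$. Translations are denoted by $\tau_x$, and $|A|^2:=A^*A$. All states are assumed to vanish on odd elements.

\subsection{The dynamics}

Let $H=-\sum_{x,e}a_x^*a_{x+e}$. The derivation $\fd=i[H,\cdot\,]$ generates the free dynamics $\alpha_t$. Fix an even, self-adjoint, local element $V$ and a finite set $\mathcal J$ of local elements, each of them even or odd. With $V_z=\tau_zV$ and $L_z=\tau_zL$, define
\begin{equation}\label{lind}
\cL O=\sum_{z\in\Z^d}\Big(i[V_z,O]+\sum_{L\in\mathcal J}\big(L_z^*OL_z-\tfrac12\{L_z^*L_z,O\}\big)\Big).
\end{equation}
For an even local $O$ only the points $z$ near the support of $O$ contribute. For even local $A,B$ we have
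\begin{equation}\label{prod}
\cL(A^*B)=(\cL A)^*B+A^*\cL B+\sum_{z,L}[A,L_z]^*[B,L_z].
\end{equation}
We work in macroscopic time. A \emph{microscopic solution} is a family of states $(\om^\eps_t)_{t\ge0}$ such that
\begin{equation}\label{micro}
\frac{d}{dt}\om_t^\eps(O)=\om_t^\eps\big(\eps^{-1}\fd O+\cL O\big)\qquad\text{for every even local }O.
\end{equation}
A solution exists for any initial state: keep only the terms of $H$ and $\cL$ in a finite box, and let the box grow, using the Arzel\`a--Ascoli theorem. Our results hold for every solution.

\subsection{Wigner function and quasi-free states}

Put $c^1_x=a_x$, $c^2_x=\fs_xa_x^*$, and let $\bar1=2$, $\bar2=1$. Then
\begin{equation}\label{car}
(c_x^\si)^*=\fs_xc_x^{\bar\si},\qquad\{c_x^\si,(c_{x'}^{\si'})^*\}=\delta_{\si\si'}\delta_{xx'},\qquad\fd c_x^\si=i\sum_ec^\si_{x+e},
\end{equation}
and $\tau_yc_x^\si=c^\si_{x+y}$ for $y\in2\Z^d$. For $J=(\si,\si',j)$, $j\in\Z^d$, we write $J+e=(\si,\si',j+e)$ and
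\[
b_J(x)=(c_x^{\si'})^*c^\si_{x+j}.
\]
By \eqref{car} these are conserved densities of the free dynamics:
\begin{equation}\label{cons}
\fd b_J(x)=i\sum_e\big(b_{J+e}(x)-b_{J+e}(x-e)\big).
\end{equation}

Let $\cW$ be the set of measurable matrix functions on $\T^d$ of the form
\begin{equation}\label{W}
W(k)=\begin{pmatrix}n(k)&m(k)\\ \overline{m(k)}&1-n(k^\dagger)\end{pmatrix},\qquad m(k^\dagger)=-m(k),\qquad0\le W(k)\le1.
\end{equation}
Set $W_J=\int W^{\si\si'}(k)e^{ik\cdot j}dk$. Then $\|W\|^2:=\sum_J|W_J|^2\le2$.

Suppose that $\om$ is a state for which $\om(b_J(x))$ does not depend on $x$. By positivity and \eqref{car}, $\om(b_J(x))=W_J$ for some $W\in\cW$. Conversely, each $W\in\cW$ determines a \emph{quasi-free} state $\om_W$, with $\om_W(b_J(x))=W_J$ and all other correlations given by Wick's rule \cite{Ar}. This state is invariant under $\alpha_t$ and under $\tau_y$, $y\in2\Z^d$. The function $m$ is the staggered pair amplitude. If $m=0$, then $\om_W$ is the translation invariant state $\om_n$ of \eqref{intro}.

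A \emph{density} is a family $P=(P(x))_{x\in\Z^d}$ of even local elements with $P(x+y)=\tau_yP(x)$ for $y\in2\Z^d$. Examples are $b_J$, $\cL b_J$ and $x\mapsto\tau_xO$ with $O$ even and local. We define
\[
\langle P\rangle_W=2^{-d}\sum_{x\in\{0,1\}^d}\om_W(P(x)),\qquad X_\eps(\vt P)=\eps^d\sum_x\vt(\eps x)P(x),\quad\vt\in C_c^\infty(\R^d).
\]
By Wick's rule, $\langle P\rangle_W$ is a polynomial in finitely many $W_J$. The operators $X_\eps(\vt b_J)$ make up the operator valued \emph{Wigner function}.

\subsection{Kinetic equation}

For $W\in\cW$ let $Q(W)$ be the matrix function with Fourier coefficients $Q_J(W)=\langle\cL b_J\rangle_W$. We consider the equation
\begin{equation}\label{kin}
\partial_tW+v(k)\cdot\nabla_yW=Q\big(W(t,y,\cdot)\big),\qquad W(0)=W_0.
\end{equation}
Let $\cK$ be the set of $W\in L^\infty(\R^d\times\T^d)$ with $W(y,\cdot)\in\cW$ for a.e.\ $y$. It is compact and metrizable in the weak-$*$ topology. For $\vt\in C_c^\infty(\R^d)$ define on $\cK$
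\begin{equation}\label{lin}
l_{\vt,J}(W)=\int\vt(y)W_J(y)\,dy,\qquad\dot l_{\vt,J}(W)=-i\sum_el_{e\cdot\nabla\vt,J+e}(W)+\int\vt(y)Q_J(W(y))\,dy.
\end{equation}

\begin{df}
A weakly continuous family $(\mu_t)_{t\ge0}$ of probability measures on $\cK$ is a \emph{statistical solution} of \eqref{kin} if $\mu_0=\delta_{W_0}$ and
\begin{equation}\label{liou}
\int p(l_1,\dots,l_r)\,d(\mu_t-\mu_0)=\int_0^t\!\!\int\sum_{i=1}^r\partial_ip(l_1,\dots,l_r)\,\dot l_i\;d\mu_s\,ds
\end{equation}
for every polynomial $p$ and all functionals $l_i=l_{\vt_i,J_i}$. If $\mu_t=\delta_{W(t)}$, we call $W$ a \emph{solution}. This means that \eqref{kin} holds in the sense of distributions.
\end{df}

\begin{prop}\label{uniq}
There is $C>0$ such that $\|Q(W)\|\le C$ and $\|Q(W)-Q(W')\|\le C\|W-W'\|$ on $\cW$. For each $W_0\in\cK$ there is at most one statistical solution, and it has the form $\mu_t=\delta_{W(t)}$. If $m=0$ initially, then $m=0$ at all times and $n$ solves \eqref{intro}.
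\end{prop}

The proof is given in Appendix \ref{appA}.

\subsection{Statement of the results}

\begin{thm}\label{main}
Let $(\om^\eps_t)$ be microscopic solutions and let $W_0\in\cK$. Suppose that
\begin{equation}\label{init}
\lim_{\eps\to0}\om_0^\eps\Big(\big|X_\eps(\vt b_J)-l_{\vt,J}(W_0)\big|^2\Big)=0\qquad\text{for all }\vt,J.
\end{equation}
Then \eqref{kin} has a unique solution $W$, and for all $t\ge0$ and all $\vt,J$
\begin{equation}\label{conv1}
\lim_{\eps\to0}\om_t^\eps\Big(\big|X_\eps(\vt b_J)-l_{\vt,J}(W(t))\big|^2\Big)=0.
\end{equation}
Moreover, for every density $P$, every $\vt$ and every $T>0$,
\begin{equation}\label{conv2}
\lim_{\eps\to0}\int_0^T\om_t^\eps\bigg(\Big|X_\eps(\vt P)-\int\vt(y)\langle P\rangle_{W(t,y)}\,dy\Big|^2\bigg)dt=0.
\end{equation}
\end{thm}

\begin{remark}
Condition \eqref{init} holds for any fixed state that is invariant and ergodic under $2\Z^d$, such as the N\'eel state. It also holds for domain walls. Every $W_0\in\cK$ occurs. Indeed, cut $\Z^d$ into cubes of side about $\eps^{-1/2}$ and take the product of the restrictions of the states $\om_{\bar W}$, where $\bar W$ is the average of $W_0$ over the rescaled cube.
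\end{remark}

In the homogeneous case we obtain the hypothesis in its usual form.

\begin{cor}\label{hom}
Let $\om$ be a translation invariant state, ergodic under $2\Z^d$, with momentum distribution $n_0$. Let $(\om_t^\eps)$ be translation invariant microscopic solutions with $\om_0^\eps=\om$, and let $n$ solve $\dot n=Q(n)$, $n(0)=n_0$. Then, for every local $O$ and $T>0$,
\[
\lim_{\eps\to0}\int_0^T\big|\om_t^\eps(O)-\om_{n(t)}(O)\big|^2dt=0.
\]
\end{cor}

For $\cL=0$ this is the conclusion of \cite{LR}, in the mean square in time, with ergodicity in place of clustering. The main new ingredient in the proofs is the following.

\begin{thm}\label{stat}
Every state that is invariant under $\alpha_t$, $t\in\R$, and $\tau_y$, $y\in2\Z^d$, equals $\int_\cW\om_W\,\mu(dW)$ for some probability measure $\mu$ on $\cW$.
\end{thm}

\section{Stationary states of the free dynamics}\label{sec3}

Throughout this section $\om$ is a state as in Theorem \ref{stat}.

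\subsection{Decomposition in momentum}

For $f\in\ell^2(\Z^d)$ we call $c^\si(f)=\sum_xf(x)c_x^\si$ a \emph{field}. Its norm is $\|f\|_{\ell^2}$, and by \eqref{car}
\begin{equation}\label{anti}
\{c^\si(f),c^{\si'}(g)^*\}=\delta_{\si\si'}\int\hat f\,\overline{\hat g}\,dk,\qquad c^\si(f)^*=c^{\bar\si}(f'),\quad\hat f'(k)=\overline{\hat f(k^\dagger)}.
\end{equation}
For $y\in2\Z^d$ the map $\tau_y\alpha_t$ multiplies $\hat f(k)$ by $e^{-i(k\cdot y+th(k))}$.

Let $\theta=\pi/K$ with an integer $K\ge2$. The planes $k_i\in\pi/2+\theta\Z$ cut $\T^d$ into cubes $C$, with centers $k_C$ and measure $|C|$. The reflections $k_i\mapsto\pi-k_i$ group the cubes into \emph{classes} of $2^d$ elements. In particular $C$ and $C^\dagger=\{k^\dagger:k\in C\}$ are in the same class. The velocity $v$ is invariant under these reflections and injective on $[-\pi/2,\pi/2]^d$. Hence the interiors of cubes of different classes have disjoint images under $v$.

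Choose smooth functions $0\le\chi_C\le1$, supported in the interior of $C$, with $\|1-\sum_C\chi_C\|_{L^2}\le\theta$. Let $\varphi_C^\si=c^\si(f_C)$, where $\hat f_C=\chi_C$. Then $\|\varphi_C^\si\|\le|C|^{1/2}$, and fields attached to different classes anticommute. For fixed $x$,
\begin{equation}\label{dec}
\Big\|c_x^\si-\sum_Ce^{-ik_C\cdot x}\varphi_C^\si\Big\|=O(\theta).
\end{equation}

\subsection{An isolated velocity}

\begin{lemma}\label{single}
Let $r$ be even. If one of the cubes $C_1,\dots,C_r$ is in a different class from all the others, then $\om(\varphi^{\si_1}_{C_1}\cdots\varphi^{\si_r}_{C_r})=0$.
\end{lemma}

\begin{proof}
Up to a sign the product equals $BA$. Here $A=\varphi_C^\si$ is the isolated field and $B$ is a product of an odd number of fields from other classes. Take a real smooth $\chi$, supported in the interior of $C$ and equal to $1$ on the support of $\chi_C$. For $y\in2\Z^d$ put
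\[
K_t(y)=2^d\int\chi(k)e^{i(k\cdot y+th(k))}dk,\qquad K'_t(y)=2^d\int\chi^2(k)e^{i(k\cdot y+th(k))}dk.
\]
On $C$ we have $\sum_yK_t(y)e^{-ik\cdot y}=\chi(k)e^{ith(k)}$, so $A=\sum_yK_t(y)\tau_y\alpha_tA$. By the invariance of $\om$,
\[
\om(BA)=\om(\bar BA),\qquad\text{where}\quad\bar B=\frac1S\int_0^S\sum_yK_t(y)\,\tau_{-y}\alpha_{-t}B\,dt
\]
and $S>0$ is arbitrary. The Cauchy--Schwarz inequality and the invariance of $\om$ give
\begin{equation}\label{vdc}
|\om(BA)|^2\le\om(\{\bar B,\bar B^*\})=\frac1{S^2}\int_0^S\!\!\int_0^S\sum_yK'_{t-s}(y)\,\om\big(\{B,\tau_y\alpha_{t-s}B^*\}\big)\,dt\,ds.
\end{equation}

Since $B$ is odd, $\{B,\tau_y\alpha_tB^*\}$ is a finite sum of terms, each containing the anticommutator of two fields as a scalar factor. By \eqref{anti} such a factor has the form $\int g(k)e^{i(k\cdot y+th(k))}dk$, with $g$ smooth and supported in the interior of a cube from another class than $C$. The compact sets $v(\operatorname{supp}g)$ and $v(\operatorname{supp}\chi)$ are disjoint. Hence, for each $y$ and $t\ne0$, the point $-y/t$ is at a distance bounded from below from at least one of them. Integration by parts in the corresponding integral yields
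\[
|K'_t(y)|\,\big\|\{B,\tau_y\alpha_tB^*\}\big\|\le C(1+|t|+|y|)^{-d-2}.
\]
The right hand side of \eqref{vdc} is therefore $O(1/S)$, and we let $S\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{stat}}

Fix an even $r$, indices $\si_1,\dots,\si_r$ and sites $x_1,\dots,x_r$. By \eqref{dec},
\begin{equation}\label{exp}
\om(c_{x_1}^{\si_1}\cdots c_{x_r}^{\si_r})=\sum_{C_1,\dots,C_r}e^{-i\sum_lk_{C_l}\cdot x_l}\,\om(\varphi^{\si_1}_{C_1}\cdots\varphi^{\si_r}_{C_r})+O(\theta).
\end{equation}
Each term of the sum is $O(\theta^{dr/2})$, and there are $O(\theta^{-d})$ classes.

\emph{Step 1: the classes occur in pairs.} By Lemma \ref{single} we may assume that every class that occurs does so at least twice. The terms with fewer than $r/2$ classes contribute $O(\theta^d)$. In each remaining term the classes define a partition $\Pi$ of $\{1,\dots,r\}$ into pairs $(l,l')$, $l<l'$.

\emph{Step 2: paired cubes are related by $\dagger$.} A term of \eqref{exp} vanishes unless the closed set $C_1+\dots+C_r$ meets $\pi\Z^d$. Indeed, if it does not, choose a summable $(g_y)_{y\in2\Z^d}$ with $\sum g_y=1$ whose Fourier series vanishes on that set. Then $\sum_yg_y\tau_y(\varphi^{\si_1}_{C_1}\cdots\varphi^{\si_r}_{C_r})=0$, and we use the invariance of $\om$.

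Suppose now that $C_l\ne C_{l'}^\dagger$ for a pair $(l,l')$. The two cubes are in the same class, so they have the same projection on some axis $i$. Once the other cubes are fixed, the condition above determines $2(k_{C_l})_i$ modulo $\pi$, up to $O(\theta)$. This leaves $O(\theta^{-d+1})$ choices for the pair, instead of $O(\theta^{-d})$. All such terms together contribute $O(\theta)$.

\emph{Step 3: the limit $\theta\to0$.} Number the pairs of $\Pi$ by $p=1,\dots,r/2$. Define $F^\theta_\Pi$ on $(\T^d)^{r/2}$ as follows. On $D_1\times\dots\times D_{r/2}$, where the $D_p$ are cubes of distinct classes, it equals
\[
|D_1|^{-r/2}\,\om\Big(\prod_p\varphi^{\si_l}_{D_p^\dagger}\varphi^{\si_{l'}}_{D_p}\Big),
\]
and elsewhere it is zero. Then $|F_\Pi^\theta|\le1$, and $F^\theta_\Pi$ does not depend on the sites $x_l$. Along a subsequence each $F_\Pi^\theta$ has a weak-$*$ limit $F_\Pi$. Since $e^{-ik^\dagger\cdot x}=\fs_xe^{ik\cdot x}$, formula \eqref{exp} becomes
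\begin{equation}\label{pair}
\om(c_{x_1}^{\si_1}\cdots c_{x_r}^{\si_r})=\sum_\Pi\operatorname{sgn}(\Pi)\,G_\Pi,\qquad G_\Pi=\int F_\Pi\prod_p\fs_{x_l}e^{-ik_p\cdot(x_{l'}-x_l)}\,dk_p,
\end{equation}
for all $x_1,\dots,x_r$.

\emph{Step 4: identification of $G_\Pi$.} The action of $2\Z^d$ on the even subalgebra is asymptotically abelian. Hence $\om=\int\om^\xi\,\nu(d\xi)$, where the $\om^\xi$ are ergodic: the average of $\tau_yA$ over a large box converges to $\om^\xi(A)$ in the seminorm $\om^\xi(|\cdot|^2)^{1/2}$, for every even $A$ \cite[Section 4.3]{BR}.

Fix $\Pi$. In \eqref{pair} shift both sites of the $p$-th pair by $y_p\in2\Z^d$, and average independently over $y_1,\dots,y_{r/2}$ in a growing box. The term $G_\Pi$ does not change. For $\Pi'\ne\Pi$ some pair of $\Pi'$ joins two different pairs of $\Pi$, so the average of $G_{\Pi'}$ tends to zero by the Riemann--Lebesgue lemma. On the left hand side, the pairs have disjoint supports for all but a vanishing fraction of the shifts, and we can use the ergodicity of $\om^\xi$. We obtain
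\begin{equation}\label{Gpi}
G_\Pi=\int\prod_{(l,l')\in\Pi}\om^\xi\big(c_{x_l}^{\si_l}c_{x_{l'}}^{\si_{l'}}\big)\,\nu(d\xi).
\end{equation}

Recall that $b_J(x)=\fs_xc_x^{\bar\si'}c^\si_{x+j}$. Comparing \eqref{Gpi} for $r=4$ with the definition of $G_\Pi$, we see that $\int\om^\xi(b_J(x))\,\om^\xi(b_{J'}(x'))\,\nu(d\xi)$ does not depend on $x,x'$. As $b_J(x)^*=b_{(\si',\si,-j)}(x+j)$, this gives
\[
\int\big|\om^\xi(b_J(x))-\om^\xi(b_J(x'))\big|^2\nu(d\xi)=0.
\]
Thus, for a.e.\ $\xi$, the two point function of $\om^\xi$ is that of $\om_{W^\xi}$ for some $W^\xi\in\cW$. Formulas \eqref{pair} and \eqref{Gpi} now say that $\om=\int\om_{W^\xi}\,\nu(d\xi)$ on even monomials. These span a dense subspace of the even subalgebra, and the theorem follows.\qed

\section{Estimates for the Wigner function}\label{sec4}

Fix $T>0$ and $\vt\in C_c^\infty(\R^d)$, and write $\vt_\eps(x)=\vt(\eps x)$. For a family $Z=(Z(x))$ of even elements define
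\[
Z^\ell(x)=(2\ell)^{-d}\sum_{x'\in\{0,\dots,2\ell-1\}^d}Z(x+x'),\qquad\|Z\|_\eps^2=\int_0^T\eps^d\sum_x\om_t^\eps\big(|Z(x)|^2\big)\,dt.
\]
If $Z$ has finite support, then $\int|\hat Z(q)|^2dq=\sum_x|Z(x)|^2$. The average $Z\mapsto Z^\ell$ is a Fourier multiplier $\beta_\ell$, and for $q\in[-\pi,\pi]^d$
\begin{equation}\label{beta}
|\beta_\ell(q)-1|\le C\ell|q|,\qquad|\beta_\ell(q)|\le\min\{1,C/(\ell|q|)\}.
\end{equation}
For a density $P$, let $\langle P\rangle(b^\ell(x))$ be the polynomial $\langle P\rangle_W$ with each $W_J$ replaced by $b_J^\ell(x)$, the factors being taken in a fixed order.

\subsection{Microscopic blocks}

\begin{lemma}\label{one}
For every density $P$ and every finite set $F$ of indices,
\begin{align}
\limsup_{\eps\to0}\big\|\vt_\eps\big(P^\ell-\langle P\rangle(b^\ell)\big)\big\|_\eps^2&\le C_P\,\ell^{-d},\label{one1}\\
\limsup_{\eps\to0}\sum_{J\in F}\|\vt_\eps b_J^\ell\|_\eps^2&\le C_0+C_F\,\ell^{-d},\label{one2}
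\end{align}
where $C_0$ depends only on $T$ and $\vt$.
\end{lemma}

\begin{proof}
Let $\bar\om^\eps$ be the average of $\om_t^\eps\circ\tau_y$ over $t\in[0,T]$ and over $y\in2\Z^d\cap[-R/\eps,R/\eps]^d$, where $[-R,R]^d$ contains a neighborhood of $\operatorname{supp}\vt$. Any weak-$*$ limit point $\bar\om$ is invariant under $2\Z^d$. By \eqref{micro}, $\bar\om^\eps(\fd O)=O(\eps)$ for even local $O$, so $\bar\om(\fd O)=0$. By continuity this extends to even products of arbitrary fields, whose span is invariant under $\alpha_t$. Hence $\bar\om$ is invariant under $\alpha_t$, and by Theorem \ref{stat} it is a mixture of the states $\om_W$. It is therefore enough to bound the corresponding expectations in $\om_W$, uniformly in $W\in\cW$.

Since $P$ is even, every term in the Wick expansion of the covariance of $P(x)^*$ and $P(x')$ contains at least two contractions between them. Each of these is of the form $\pm W_J$, with $j$ at a bounded distance from $x'-x$. As $\sum_J|W_J|^2\le2$, the covariances are summable in $x'$, uniformly in $W$. Thus
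\[
\om_W\big(|P^\ell(x)-\langle P\rangle_W|^2\big)\le C_P\,\ell^{-d}.
\]
The same holds for each $b_J$. Since $\|b_J^\ell(x)\|\le1$, we may replace the factors of $\langle P\rangle(b^\ell(x))$ by the numbers $W_J$, one by one from the right. This proves \eqref{one1}. The bound \eqref{one2} follows from $\sum_J|W_J|^2\le2$.
\end{proof}

\subsection{High spatial frequencies}

Fix $\si,\si'$ and put $u_j=\vt_\eps b_{(\si,\si',j)}$. The next lemma is the counterpart of the tail estimate of \cite{KO}.

\begin{lemma}\label{high}
Fix $j_0\in\Z^d$. For $M\ge1$ and $\lambda\in(0,1]$ let
\[
I(M,\lambda)=\limsup_{\eps\to0}\int_0^T\eps^d\int_{M\eps\le|q|\le\lambda}\om_t^\eps\big(|\hat u_{j_0}(q)|^2\big)\,dq\,dt.
\]
Then $\inf_{M,\lambda}I(M,\lambda)=0$.
\end{lemma}

\begin{proof}
By \eqref{cons},
\begin{equation}\label{du}
\fd\hat u_j(q)=i\big(T_q\hat u(q)\big)_j+\eps\hat r_j(q),\qquad(T_qw)_j=\sum_e(1-e^{-iq\cdot e})w_{j+e}.
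\end{equation}
The remainder $r_j$ comes from the increments of $\vt_\eps$. The families $u_j$, $r_j$ and $\cL u_j$ are bounded in norm and supported on $O(\eps^{-d})$ sites, uniformly in $j$.

In the representation $w_j=\int w(k)e^{ik\cdot j}dk$, the operator $T_q$ on $\ell^2(\Z^d)$ is multiplication by
\[
h(k-q)-h(k)=-4\sum_i\sin(q_i/2)\sin(k_i-q_i/2).
\]
So it is self-adjoint and $\|T_q\|\le C|q|$. For $0<|q|\le1$ let $w_s=e^{-isT_q/|q|}\delta_{j_0}$, and let $E_s$ be the orthogonal projection on $w_s$. For $S\ge1$ define
\[
G_q=\int_0^S\Big(1-\frac sS\Big)E_s\,ds,\qquad\bar E_q=\frac1S\int_0^SE_s\,ds.
\]
These matrices have the following three properties.

(i) Since $\frac d{ds}E_s=i[E_s,T_q]/|q|$, integration by parts gives $i[G_q,T_q]=|q|(\bar E_q-E_0)$.

(ii) Since $T_q$ has range one, the entries of $G_q$ and $\bar E_q$ are bounded by $C_Se^{-|j|-|j'|}$, uniformly in $q$.

(iii) We have $|\sin(q_i/2)|\ge c|q|$ for some $i$. Stationary phase in $k_i$ gives $|\langle w_s,w_{s'}\rangle|\le C|s-s'|^{-1/2}$. Computing the Hilbert--Schmidt norm of $\bar E_q$, we find that $\eta_S:=\sup_q\|\bar E_q\|\to0$ as $S\to\infty$.

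For a matrix $G$ write $G[\hat u]=\sum_{j,j'}G_{jj'}\hat u_j^*\hat u_{j'}$, and consider
\[
\mathfrak F=\eps^d\int_{M\eps\le|q|\le\lambda}\frac{\eps}{|q|}\,G_q[\hat u(q)]\,dq.
\]
By (ii), equation \eqref{micro} can be applied to $\mathfrak F$ term by term. We have $\eps/|q|\le1/M$ on the domain of integration. So (ii), the Cauchy--Schwarz inequality and Parseval's identity give $|\om_t^\eps(\mathfrak F)|\le C_S/M$.

The same bound holds for the terms of $\om_t^\eps(\eps^{-1}\fd\mathfrak F+\cL\mathfrak F)$ that contain $\hat r_j$ or $\cL\hat u_j$. It also holds for the last term in \eqref{prod}, because $[\hat u_j(q),L_z]$ is bounded uniformly in $j,q,z$ and vanishes for all but $O(\eps^{-d})$ values of $z$. The remaining term is computed from \eqref{du} and (i):
\[
\frac d{dt}\om_t^\eps(\mathfrak F)=\eps^d\int_{M\eps\le|q|\le\lambda}\om_t^\eps\Big(\bar E_q[\hat u(q)]-|\hat u_{j_0}(q)|^2\Big)dq+O(C_S/M).
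\]

We integrate this identity over $[0,T]$. By (ii) we can choose $K=K(S)$ so that the entries of $\bar E_q$ with $|j|>K$ or $|j'|>K$ contribute at most $1/S$. The other entries give a quadratic form bounded by $\eta_S\sum_{|j|\le K}|\hat u_j(q)|^2$. Take $\lambda=c/\ell$, with $c$ so small that $|\beta_\ell(q)|\ge1/2$ for $|q|\le\lambda$. Then
\[
I(M,c/\ell)\le4\eta_S\limsup_{\eps\to0}\sum_{|j|\le K}\|u_j^\ell\|_\eps^2+\frac1S+\frac{C_S}M.
\]
Since $\|u_j^\ell-\vt_\eps b^\ell_{(\si,\si',j)}\|_\eps=O(\eps\ell)$, we can use \eqref{one2}. Letting $\ell,M\to\infty$ we get $\inf I\le4C_0\eta_S+1/S$, and $S$ is arbitrary.
\end{proof}

\subsection{Macroscopic blocks}

For $\kappa>0$ let $\ell_\kappa=\lfloor\kappa/\eps\rfloor$ and
\begin{equation}\label{Y}
Y_{\eps,\kappa}(\vt P)=\eps^d\sum_x\vt(\eps x)\,\langle P\rangle\big(b^{\ell_\kappa}(x)\big).
\end{equation}

\begin{prop}\label{repl}
For every density $P$,
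\[
\lim_{\kappa\to0}\limsup_{\eps\to0}\int_0^T\om_t^\eps\Big(\big|X_\eps(\vt P)-Y_{\eps,\kappa}(\vt P)\big|^2\Big)dt=0.
\]
\end{prop}

\begin{proof}
We first show that, for every $J$,
\begin{equation}\label{two}
\lim_{\kappa\to0}\limsup_{\ell\to\infty}\limsup_{\eps\to0}\big\|\vt_\eps(b_J^\ell-b_J^{\ell_\kappa})\big\|_\eps=0.
\end{equation}
Up to $O(\eps\ell+\kappa)$, the norm equals $\|u_j^\ell-u_j^{\ell_\kappa}\|_\eps$, which corresponds to the multiplier $\beta_\ell-\beta_{\ell_\kappa}$. Fix $M$ and $\lambda$. By \eqref{beta} this multiplier is $O(M\eps\ell+M\kappa)$ for $|q|\le M\eps$ and $O((\lambda\ell)^{-1}+(\lambda\ell_\kappa)^{-1})$ for $|q|\ge\lambda$. In between it is bounded by $2$. Hence the iterated upper limit in \eqref{two} is at most $2I(M,\lambda)^{1/2}$, and \eqref{two} follows from Lemma \ref{high}.

Next, $\|X_\eps(\vt P)-X_\eps(\vt P^\ell)\|=O(\eps\ell)$. By the Cauchy--Schwarz inequality it remains to estimate $\|\vt_\eps(P^\ell-\langle P\rangle(b^{\ell_\kappa}))\|_\eps$. By \eqref{one1} we may replace $P^\ell$ with $\langle P\rangle(b^\ell)$. We write $\langle P\rangle(b^\ell)-\langle P\rangle(b^{\ell_\kappa})$ as a telescoping sum. For $\ell\le\ell_\kappa$ the commutators of the block averages are $O(\ell^{-d})$ in norm, so in each term the factor $b_J^\ell-b_J^{\ell_\kappa}$ can be moved to the right at this cost. The other factors have norm at most one, and \eqref{two} ends the proof.
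\end{proof}

\section{Identification of the limit}\label{sec5}

\subsection{The Wigner function becomes classical}

Fix a sequence $\eps\to0$. Let $\mathfrak Q$ be the $C^*$-algebra of bounded sequences in $\mathfrak A$, modulo the sequences that tend to zero in norm.

\begin{lemma}\label{comm}
There is a unital $*$-homomorphism $\Phi:C(\cK)\to\mathfrak Q$ that sends $l_{\vt,J}$ to the class of $X_\eps(\vt b_J)$. The sequence \eqref{Y} represents $\Phi(F_\kappa)$, where
\[
F_\kappa(W)=\int\vt(y)\langle P\rangle_{W^\kappa(y)}\,dy
\]
and $W^\kappa(y)$ is the average of $W$ over $y+[0,2\kappa]^d$.
\end{lemma}

\begin{proof}
The commutators of the operators $X_\eps(\vt b_J)$ are $O(\eps^d)$. Replacing $b_J(x)$ with $b_J(x+x_0)$ changes them by $O(\eps)$. Their classes therefore commute, are closed under taking adjoints, and generate a commutative unital $C^*$-algebra.

Consider a character of this algebra. Its value on the class of $X_\eps(\vt b_J)$ is linear in $\vt$ and bounded by $\|\vt\|_{L^1}$. Hence it equals $\int\vt W_J\,dy$ for some $W_J\in L^\infty(\R^d)$. For finitely supported $g$, relations \eqref{car} give
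\[
0\le\Big|\sum_{\si,j}g^\si(j)c^\si_{x+j}\Big|^2\le\sum_{\si,j}|g^\si(j)|^2.
\]
Multiply this by $\eps^d\vt(\eps x)$, with $\vt\ge0$, and sum over $x$. By the Herglotz theorem we conclude that, for a.e.\ $y$, the $W_J(y)$ are the Fourier coefficients of a matrix function with $0\le W(y,\cdot)\le1$. The identity
\[
b_{(\si,\si',j)}(x)=\delta_{\si\si'}\delta_{j0}-\fs_j\,b_{(\bar\si',\bar\si,-j)}(x+j)
\]
shows that this function has the form \eqref{W}. So the spectrum of the algebra is mapped continuously into $\cK$, and $\Phi$ is the composition with this map.

To get the last claim, approximate the indicator of $y+[0,2\kappa]^d$ in $L^1$ by smooth functions. This shows that $b_J^{\ell_\kappa}(\lfloor y/\eps\rfloor)$ represents the image of $W\mapsto W^\kappa_J(y)$. The dependence on $y$ is asymptotically equicontinuous in norm, so we can pass to Riemann sums.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

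Write $\mathcal G=\eps^{-1}\fd+\cL$. Summation by parts in \eqref{cons} gives
\begin{equation}\label{GX}
\mathcal GX_\eps(\vt b_J)=-i\sum_eX_\eps\big((e\cdot\nabla\vt)\,b_{J+e}\big)+X_\eps(\vt\,\cL b_J)+O(\eps)
\end{equation}
in norm. Let $X_i=X_\eps(\vt_ib_{J_i})$. The commutators $[X_i,L_z]$ are $O(\eps^d)$ and vanish for all but $O(\eps^{-d})$ values of $z$. So \eqref{prod} yields
\begin{equation}\label{GXX}
\mathcal G(X_1\cdots X_r)=\sum_i\Big(\prod_{i'\ne i}X_{i'}\Big)\mathcal GX_i+O(\eps).
\end{equation}
In particular the functions $t\mapsto\om_t^\eps(X_1\cdots X_r)$ are Lipschitz, uniformly in $\eps$.

Polynomials in the $l_{\vt,J}$ are dense in the separable space $C(\cK)$. By Lemma \ref{comm} and the Arzel\`a--Ascoli theorem, any sequence $\eps\to0$ has a subsequence with the following property. There is a weakly continuous family of probability measures $\mu_t$ on $\cK$ such that
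\begin{equation}\label{mu}
\om_t^\eps(Z_\eps)\to\int f\,d\mu_t\qquad\text{whenever $t\ge0$, $f\in C(\cK)$ and $(Z_\eps)$ represents $\Phi(f)$.}
\end{equation}
By \eqref{init}, $\mu_0=\delta_{W_0}$.

We integrate \eqref{micro} in time for $O=X_1\cdots X_r$, using \eqref{GX} and \eqref{GXX}. By Proposition \ref{repl} we may replace $X_\eps(\vt_i\,\cL b_{J_i})$ with $Y_{\eps,\kappa}(\vt_i\,\cL b_{J_i})$. The error vanishes when $\eps\to0$ and then $\kappa\to0$. The limit $\eps\to0$ of all other terms is given by \eqref{mu}. By the Lebesgue differentiation theorem, for any density $P$,
\begin{equation}\label{leb}
F_\kappa(W)\to\int\vt(y)\langle P\rangle_{W(y)}\,dy\qquad\text{as }\kappa\to0,
\end{equation}
boundedly and pointwise on $\cK$. We thus arrive at \eqref{liou}, so $(\mu_t)$ is a statistical solution.

By Proposition \ref{uniq}, $\mu_t=\delta_{W(t)}$, where $W$ is the unique solution of \eqref{kin}. The limit does not depend on the subsequence. Taking $f=|l_{\vt,J}-l_{\vt,J}(W(t))|^2$ in \eqref{mu} gives \eqref{conv1}. Taking $f=|F_\kappa-F_\kappa(W(t))|^2$, and using Proposition \ref{repl} and \eqref{leb}, gives \eqref{conv2}.\qed

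\subsection{Proof of Corollary \ref{hom}}

By ergodicity, \eqref{init} holds with $(W_0)_J=2^{-d}\sum_{x\in\{0,1\}^d}\om(b_J(x))$, which does not depend on $y$. For $\si\ne\si'$ we have $b_J(x)=\fs_x\tau_xb_J(0)$, so translation invariance gives $m=0$ initially. By Proposition \ref{uniq}, $W(t)$ does not depend on $y$, has $m=0$, and $\dot n=Q(n)$. For even $O$ apply \eqref{conv2} with $P(x)=\tau_xO$ and $\int\vt=1$, and note that $\om_t^\eps(X_\eps(\vt P))=\om_t^\eps(O)+o(1)$. For odd $O$ both expectations vanish.\qed

\appendix

\section{Proof of Proposition \ref{uniq}}\label{appA}

\subsection{The collision operator}

For a local odd element $\psi$, define $\tilde\cL\psi$ by \eqref{lind}, with the sign of $L_z^*\psi L_z$ reversed when $L$ is odd. Again only the points $z$ near the support of $\psi$ contribute, so $\tilde\cL\psi$ is odd and local. Let $\psi=(c_x^{\si'})^*$ and $\psi'=c^\si_{x+j}$. There is $R$ such that for $|j|>R$ no $V_z$ or $L_z$ meets both sites, and then
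\[
\cL b_J(x)=(\tilde\cL\psi)\psi'+\psi(\tilde\cL\psi').
\]
Apply Wick's rule, contracting first $\psi'$ in the first term and $\psi$ in the second. For $|j|>R$ we get
\[
Q_J(W)=\sum_{J':\,|j'-j|\le R}A_{JJ'}(W)\,W_{J'},
\]
after enlarging $R$ if necessary. The coefficients $A_{JJ'}$ belong to a fixed finite list of polynomials in finitely many Fourier coefficients of $W$. For $|j|\le R$, $Q_J$ is itself such a polynomial. Since $|W_J|\le\|W\|\le\sqrt2$, both bounds on $Q$ follow.

\subsection{Uniqueness}

Let $(\mu_t)$ and $(\mu_t')$ be statistical solutions with the same initial value. Put $w(y)=\exp(-\sqrt{1+|y|^2})$. For $g=W-W'$ let
\[
\|g\|_w^2=\int w(y)\|g(y)\|^2dy,\qquad D(t)=\iint\|W-W'\|_w^2\,\mu_t(dW)\,\mu_t'(dW').
\]
Let $\rho_\kappa$, $\kappa\le1$, be a standard mollifier in $y$, and put $\tilde g=\rho_\kappa*g$ and $p_j=e^{-|j|/K}$. Define $D_{K,\kappa}(t)$ in the same way as $D(t)$, with $\int w\sum_Jp_j|\tilde g_J|^2dy$ in place of $\|g\|_w^2$.

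For fixed $y$ and $J$, the function $|\tilde g_J(y)|^2$ is a quadratic polynomial in functionals \eqref{lin} of $W$ and $W'$. So \eqref{liou} applies. The derivative of $D_{K,\kappa}$ is the $\mu_t\otimes\mu'_t$-average of
\[
2\operatorname{Re}\int w\sum_Jp_j\,\overline{\tilde g_J}\,\Big(i\sum_ee\cdot\nabla\tilde g_{J+e}+\rho_\kappa*\big(Q_J(W)-Q_J(W')\big)\Big)dy.
\]
By the Lipschitz bound on $Q$, the collision part is at most $C\|g\|_w^2$. In the transport part we change $(J,e)$ to $(J+e,-e)$ in the complex conjugate term. This part then equals
\[
i\sum_{J,e}\int w\Big(p_j\,e\cdot\nabla\big(\overline{\tilde g_J}\,\tilde g_{J+e}\big)+(p_{j+e}-p_j)\,\tilde g_{J+e}\,e\cdot\nabla\overline{\tilde g_J}\Big)dy.
\]
Integrate the first term by parts, using $|\nabla w|\le w$. In the second term use $|p_{j+e}-p_j|\le1/K$ and $\|\nabla\tilde g(y)\|\le C/\kappa$. We obtain
\[
D_{K,\kappa}(t)\le C\int_0^tD(s)\,ds+\frac{Ct}{K\kappa},
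\]
with $C$ independent of $K$ and $\kappa$. Let $K\to\infty$ and then $\kappa\to0$. By Gronwall's inequality $D\equiv0$. Hence $\mu_t\otimes\mu_t'$ is carried by the diagonal, which means that $\mu_t=\mu_t'$ is a Dirac measure.

\subsection{Vanishing pair amplitude}

Let $W^-$ be obtained from $W$ by changing $m$ to $-m$. Then $\om_W\circ\tau_e=\om_{W^-}$ for any unit vector $e$. Since $\cL$ commutes with translations, $Q(W^-)$ is obtained from $Q(W)$ by changing the sign of the off-diagonal entries. Thus $W\mapsto W^-$ maps solutions to solutions. If $m=0$ initially, uniqueness gives $W(t)=W(t)^-$, so $m=0$ at all times. The upper left entry of \eqref{kin} is then \eqref{intro}.\qed

\end{document}
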